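\documentclass[11pt,reqno]{amsart}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={(\arabic*)}}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{conjecture}[question]{Conjecture}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\nsgp}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Poisson boundaries with power-law tails]{Poisson boundaries with power-law tails and the growth of groups}
\author{Claude}
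\date{Autonomous unpublished manuscript}

\begin{abstract}
Erschler and Zheng asked whether every finitely generated group of superpolynomial growth carries a random walk with finite entropy, power-law tails and nontrivial Poisson boundary. We give a general construction of such walks, and obtain a positive answer for
\begin{enumerate}
\item simple and just-infinite groups with growth between $\exp(n^\beta)$ and $\exp(n^\theta)$, where $0<\beta\le\theta<1$,
\item residually soluble groups with growth at most $\exp(n^\theta)$, and
\item level-transitive groups of tree automorphisms of positive Hausdorff dimension, whatever their growth.
\end{enumerate}
The lower bound in (1) is necessary. Among all groups with growth at most $\exp(n^\theta)$ for some $\theta<1$, the question turns out to be equivalent to a form of Grigorchuk's gap conjecture.
\end{abstract}

\maketitle

\section{Introduction}

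Let $G$ be a group with a finite symmetric generating set $S\ni 1$. Write $|g|$ for word length, $B(n)=S^n$ for the ball of radius $n$, and $\gamma(n)=|B(n)|$. As usual, $f_1\preceq f_2$ means that $f_1(n)\le Cf_2(Cn)$ for some constant $C$ and all $n\ge1$. A probability measure $\mu$ on $G$ is \emph{nondegenerate} if its support generates $G$ as a semigroup. If the Shannon entropy $H(\mu)$ is finite then, by the entropy criterion of Kaimanovich--Vershik~\cite{KV} and Derriennic~\cite{Der}, the $\mu$-random walk has nontrivial Poisson boundary exactly when
\[
 h(\mu)=\lim_{n\to\infty}H(\mu^{*n})/n>0.
\]

On a virtually nilpotent group the boundary is always trivial. Frisch, Hartman, Tamuz and Vahidi Ferdowsi~\cite{FHTV} proved that every other finitely generated group has a symmetric nondegenerate measure of finite entropy with nontrivial boundary. Their construction gives no control of the tails of the measure. The quantitative problem was posed by Erschler and Zheng~\cite[Question~9.1]{EZ}.

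\begin{question}[Erschler--Zheng]\label{q:EZ}
Let $G$ have superpolynomial growth. Is there a measure $\mu$ on $G$ with finite entropy and nontrivial Poisson boundary such that, for some $C,\alpha>0$,
\[
 \mu\{g:|g|\ge r\}\le Cr^{-\alpha}\qquad(r\ge1)?
\]
\end{question}

The tails matter because they control growth: such a measure, with $\alpha<1$, forces
\begin{equation}\label{eq:EZ}
 \gamma(n)\succeq\exp(n^\alpha)
\end{equation}
by \cite[Corollary~2.2]{EZ}. A positive answer would therefore prove the following version of the gap conjecture (see \cite{Gri}), in which the exponent may depend on the group but the bound must hold at every scale.

\begin{conjecture}[Grigorchuk]\label{conj:gap}
If $G$ is not virtually nilpotent then $\gamma(n)\succeq\exp(n^\beta)$ for some $\beta>0$.
\end{conjecture}

For groups of intermediate growth, the first measures with controlled tails and nontrivial boundary were found by Erschler~\cite{Ers}, on Grigorchuk groups with elements of infinite order. Erschler and Zheng~\cite{EZ} constructed them on a family of torsion Grigorchuk groups, with nearly optimal $\alpha$, and so determined the growth exponent of the first Grigorchuk group. Both constructions use a specific action on the boundary of a tree, and exhibit a configuration of germs that stabilizes along the walk.

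We show that \eqref{eq:EZ} has a converse, which makes no reference to an action. Let us say that $G$ has \emph{property $(P)$} if it carries a symmetric nondegenerate measure $\mu$ with finite entropy, nontrivial Poisson boundary, and $\sum_g|g|^\alpha\mu(g)<\infty$ for some $\alpha>0$. Such a measure answers Question~\ref{q:EZ} for $G$, by Markov's inequality. Call $G$ \emph{prime} if every nontrivial normal subgroup has trivial centralizer. Infinite simple groups are prime, as are just-infinite groups that are not virtually abelian.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $G$ be a finitely generated prime group such that
\begin{equation}\label{eq:upper}
 \gamma(n)\preceq\exp(n^\theta)\quad\text{for some }\theta<1.
\end{equation}
The following are equivalent:
\begin{enumerate}
\item $\gamma(n)\succeq\exp(n^\beta)$ for some $\beta>0$;
\item $G$ carries a measure as in Question~\ref{q:EZ};
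\item $G$ has property $(P)$.
\end{enumerate}
\end{theorem}

The exponent $\alpha$ that we obtain depends only on $\beta$ and $\theta$. Passing to a prime quotient, we find that under \eqref{eq:upper} the gap conjecture is the only obstruction to Question~\ref{q:EZ}.

\begin{corollary}[Question~\ref{q:EZ} $\Longleftrightarrow$ Conjecture~\ref{conj:gap} under \eqref{eq:upper}]\label{cor:equiv}
Question~\ref{q:EZ} has a positive answer for all groups satisfying \eqref{eq:upper} if and only if Conjecture~\ref{conj:gap} holds for all groups satisfying \eqref{eq:upper}.
\end{corollary}

For residually soluble groups we can supply the lower bound on growth.

\begin{theorem}\label{thm:soluble}
A finitely generated virtually residually soluble group satisfying \eqref{eq:upper} either is virtually nilpotent or has property $(P)$.
\end{theorem}

The construction also applies to many groups acting on the rooted $d$-ary tree $\mathcal T_d$, $d\ge2$, and here no assumption on growth is needed. For $G\le\Aut(\mathcal T_d)$ let $\St(k)$ be the kernel of the action on the $k$th level, and put $G_k=G/\St(k)$. The closure of $G$ has \emph{positive Hausdorff dimension} if
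\[
 \liminf_{k\to\infty}d^{-k}\log|G_k|>0.
\]

\begin{theorem}\label{thm:trees}
Let $G\le\Aut(\mathcal T_d)$ be finitely generated and transitive on every level. If the closure of $G$ has positive Hausdorff dimension then $G$ has property $(P)$.
\end{theorem}

This covers all finitely generated weakly regular branch groups, including the Gupta--Sidki groups. We stress that Question~\ref{q:EZ} remains open in full generality. We do not prove Conjecture~\ref{conj:gap}, and we cannot remove \eqref{eq:upper} from Theorems~\ref{thm:main} and~\ref{thm:soluble}. Our exponents are also much smaller than those of \cite{EZ} for the groups treated there.

Here is an outline of the proofs. The entropy of a product $UV$ of independent random elements may be much less than $H(U)+H(V)$. We look for a random element $X$ such that $UXV$ loses almost no entropy, even after $X$ is revealed. This is an entropic counterpart of the switching elements of \cite{FHTV}, and the difficulty is to keep the length of $X$ polynomial in that of $U$. Once this is done, inserting such elements into a simple random walk at a sparse sequence of scales gives property $(P)$.

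Entropy is lost only if $X$ conjugates a short element $g\ne1$ into a prescribed small set. This is unlikely when $g$ has many short conjugates. Otherwise, a ball-growing argument shows that the offending elements, together with all their nearby conjugates, lie in a subgroup with few generators and a large centralizer. We then use an argument of Milnor~\cite{Mil}, in the quantitative form given by Eberhard, Maini, Sabatini and Tracey~\cite[Lemma~3.1]{EMST}: the subgroups generated by longer and longer conjugates form a chain, and at the first repetition one has a normal subgroup. Two applications of this argument contradict primeness. In the case of trees, the length of $X$ is controlled instead by the diameter bound of \cite{EMST} for transitive permutation groups.

\section{Basic lemmas}

Logarithms and entropies are to base $2$. We write $g^x=x^{-1}gx$ and $Y^Z=\{y^z:y\in Y,z\in Z\}$. If $U$ is a random element and $N$ is a normal subgroup then $H(UN)$ is the entropy of the coset $UN$.

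The \emph{subproducts} of a sequence $g_1,\dots,g_m$ are the elements $g_1^{e_1}\cdots g_m^{e_m}$ with $e_i\in\{0,1\}$. The sequence is \emph{dissociated} if it has $2^m$ distinct subproducts, and \emph{independent} if $g_i\notin\gen{g_1,\dots,g_{i-1}}$ for all $i$. Independence passes to subsequences. It also implies dissociation, as one sees by looking at the last exponent at which two subproducts differ.

\begin{lemma}[Milnor]\label{lem:milnor}
Let $Y\subseteq G$ and $L_i=\gen{Y^{B(i)}}$. For every $m$, either $L_i\nsgp G$ for some $i<m$, or $Y^{B(m)}$ contains an independent sequence of length $m$.
\end{lemma}
\begin{proof}
(Cf.~\cite{Mil} and \cite[Lemma~3.1]{EMST}.) We have $L_i^s\le L_{i+1}$ for $s\in S$, so $L_i=L_{i+1}$ implies $L_i\nsgp G$. If there is no such $i<m$, choose an element of $Y^{B(i+1)}\setminus L_i$ for each $i<m$.
\end{proof}

\begin{lemma}\label{lem:lift}
If $N\nsgp G$ and $G/N$ has property $(P)$ then so does $G$.
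\end{lemma}
\begin{proof}
Sample a coset from the given measure on $G/N$, take a fixed shortest representative, and multiply it by an independent element $g\in N$ chosen with probability proportional to $(2|S|)^{-|g|}$. Symmetrize the resulting law. We obtain a nondegenerate measure with finite entropy and a finite power moment that projects to the given one. Asymptotic entropy cannot increase under projection.
\end{proof}

The next lemma expresses loss of entropy in terms of collisions.

\begin{lemma}[collisions]\label{lem:collision}
Let $U,V,\xi$ be independent and finitely supported, where $U$, $V$ and $X=X(\xi)$ take values in a group $\Gamma$. Suppose $U$ takes at most $2^R$ values, and let $N\nsgp\Gamma$. There is a pair $(\tilde U,\tilde V)$, distributed as $(U,V)$ and independent of $\xi$, such that
\begin{equation}\label{eq:collision}
 (\tilde U^{-1}U)^X=\tilde VV^{-1}
\end{equation}
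and, with $p=\Prob(\tilde U^{-1}U\notin N)$,
\[
 H(UXV\mid\xi)\ge H(UN)+H(V)-2\sqrt p-pR.
\]
\end{lemma}
\begin{proof}
Put $W=UXV$, and let $(\tilde U,\tilde V)$ be a conditionally independent copy of $(U,V)$ given $(W,\xi)$. Then $(\tilde U,\tilde V,\xi)$ has the law of $(U,V,\xi)$, and $\tilde UX\tilde V=UXV$, which is \eqref{eq:collision}. Writing $I$ for mutual information,
\[
 H(W\mid\xi)-H(V)=I(U;W\mid\xi)\ge H(UN)-H(UN\mid W,\xi).
\]
By conditional independence the last entropy is at most $H(UN\mid\tilde UN)$. This is at most $2\sqrt p+pR$ by Fano's inequality, since the binary entropy of $p$ is at most $2\sqrt p$.
\end{proof}

The last lemma of this section is a weighted form of the ball-growing argument used to construct sparse spanners of graphs (cf.~\cite{Awe}).

\begin{lemma}[ball growing]\label{lem:balls}
Let $x$ be a finitely supported random variable, and for each of its values let $\Sigma(x)\ni1$ be a finite symmetric subset of $G$. Let $x_1,\dots,x_n$ be independent copies of $x$, and define
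\begin{equation}\label{eq:psi}
 \psi_\Sigma(g)=\Prob\bigl(g\in(\Sigma(x_1)\cup\dots\cup\Sigma(x_n))^{2n}\bigr)\qquad(g\in G).
\end{equation}
Let $V$ and $\tilde V$ have the same finitely supported law on $G$, and suppose that each of them separately is independent of $x$. Then $z=\tilde VV^{-1}$ satisfies
\[
 \Prob\bigl(z\in\Sigma(x)\text{ and }\psi_\Sigma(z)<1/2\bigr)\le 2H(V)/n.
\]
\end{lemma}
\begin{proof}
Take $x_1,\dots,x_n$ independent of $(x,V,\tilde V)$, and put $\Sigma_i=\Sigma(x_1)\cup\dots\cup\Sigma(x_i)$. Let $\mathcal E$ be the event that $z\in\Sigma(x)$ and $z\notin\Sigma_n^{2n}$. It is enough to show that $\Prob(\mathcal E)\le H(V)/n$.

Let $\lambda$ be the law of $V$. Define
\[
 D_i=\Sigma_i^{\,i},\qquad D_i^+=(\Sigma_i\cup\Sigma(x))^{i+1},\qquad a_i=\E\log\lambda(D_iV),
\]
where $D_0=\{1\}$. Then $a_0=-H(V)$ and $a_n\le0$. For $i<n$ consider
\[
 \Delta_i=\log\frac{\lambda(D_i^+V)}{\lambda(D_iV)}+\log\frac{\lambda(D_i^+\tilde V)}{\lambda(D_i\tilde V)}\ge0.
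\]
Both $(D_i^+,V)$ and $(D_i^+,\tilde V)$ are distributed as $(D_{i+1},V)$, so $\E\Delta_i=2(a_{i+1}-a_i)$. On $\mathcal E$ the sets $D_iV$ and $D_i\tilde V$ are disjoint, and their union is contained in both $D_i^+V$ and $D_i^+\tilde V$. Since $(u+v)^2\ge4uv$, it follows that $\Delta_i\ge2$ on $\mathcal E$. Thus $\Prob(\mathcal E)\le a_{i+1}-a_i$. Now sum over $i<n$.
\end{proof}

\section{Switching measures}

In this section we reduce property $(P)$ to an inequality for a single product $UXV$. The normal subgroups in the statement will be trivial except in Section~\ref{sec:trees}.

\begin{proposition}\label{prop:criterion}
Let $\kappa\ge2$ be an integer, let $T_1$ be an integer that is sufficiently large in terms of $|S|$, and let $T_{i+1}=T_i^\kappa$. Let $1=r_0\le r_1\le\cdots$ satisfy $r_i\le T_i^C$ for some constant $C$, and let $G>N_1\ge N_2\ge\cdots$ be normal subgroups. Suppose that for each $i\ge1$ there is a symmetric probability measure $\nu_i$ on $B(r_i)$ such that
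\begin{equation}\label{eq:switch}
 H(UXVN_{i+1}\mid X)\ge H(UN_i)+H(VN_{i+1})-1/T_i
\end{equation}
whenever $U,X,V$ are independent, $X$ has law $\nu_i$, $U$ takes values in $B(T_{i+1}^2r_{i-1})$, and each of $U,V$ takes at most $|S|^{T_{i+1}^2}$ values. Then $G$ has property $(P)$, with any $\alpha<1/C$.
\end{proposition}

\begin{proof}
For $i\ge1$ put
\[
 p_i=1/T_i,\qquad q_i=\sum_{j\ge i}p_j\le2/T_i,\qquad M_i=T_{i+1}^7.
\]
The measures $\nu_i$ may have too much entropy to be used directly, so we sample from them. Choose elements $b_{i,j}$ ($i\ge1$, $1\le j\le M_i$) independently, with $b_{i,j}$ of law $\nu_i$. With $u_S$ the uniform measure on $S$, define the random measure
\[
 \mu=(1-q_1)u_S+\sum_{i\ge1}\frac{p_i}{2M_i}\sum_{j=1}^{M_i}\bigl(\delta_{b_{i,j}}+\delta_{b_{i,j}^{-1}}\bigr).
\]
Every outcome is symmetric and nondegenerate, and has a finite $\alpha$-moment for $\alpha<1/C$. Since $\sum_ip_i\log(2M_i/p_i)<\infty$, the entropy $H(\mu)$ is bounded independently of the outcome. We will show that $\E h(\mu)>0$.

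Generate each step of the walk by first choosing its \emph{level}, which is $0$ with probability $1-q_1$ and $i\ge1$ with probability $p_i$. A step of level $0$ is a uniform element of $S$. A step of level $i\ge1$ is $b_{i,j}^{\pm1}$, with uniform index $j$ and sign. The \emph{environment} $\omega$ consists of all the $b_{i,j}$ together with the levels, indices and signs. Write $H_\omega$ for entropy with $\omega$ fixed, so that only the steps of level $0$ are random.

An \emph{$i$-block} is a run of steps, possibly empty, stopped just before the first step of level at least $i$. Its length $\ell$ satisfies $\Prob(\ell\ge t)=(1-q_i)^t$. Given $\ell$, its levels are independent and conditioned to be less than $i$. Let
\[
 e_i=\E H_\omega(UN_i),\qquad\text{where $U$ is the product of an $i$-block}.
\]
We claim that
\begin{equation}\label{eq:recursion}
 q_{i+1}e_{i+1}\ge q_ie_i-3T_i^{-2}.
\end{equation}

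The product of an $(i+1)$-block has the form $U_0X_1U_1\cdots X_mU_m$, where the $X_t$ are its steps of level $i$. Here $\E m=p_i/q_{i+1}$, and given $m$ each $U_t$ is the product of an $i$-block. Hence
\begin{equation}\label{eq:sum}
 \E\sum_{t=0}^mH_\omega(U_tN_i)=\frac{q_i}{q_{i+1}}e_i.
\end{equation}
Put $T=T_{i+1}$. Call the block \emph{good} if its length $\ell$ is at most $T^2$ and $X_1,\dots,X_m$ have distinct indices. This depends only on levels and indices. The sum in \eqref{eq:sum} is at most $\ell\log|S|$, and since $q_{i+1}\ge1/T$ we have
\[
 \E[\ell\,1_{\text{not good}}]\le\E[\ell\,1_{\ell>T^2}]+T^2\cdot T^4/M_i=O(1/T).
\]
So the blocks that are not good contribute at most $1$ to \eqref{eq:sum}.

Now fix the levels, indices and signs of a good block, and put $V_t=U_tX_{t+1}\cdots X_mU_m$. For $1\le t\le m$, condition also on all the elements $b_{i',j}$ except the one used by $X_t$. That element appears nowhere else in the block. Thus $U_{t-1},X_t,V_t$ are conditionally independent and satisfy the hypotheses of \eqref{eq:switch}. Averaging over the $b_{i',j}$, we get
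\[
 \E H_\omega(V_{t-1}N_{i+1})\ge\E H_\omega(U_{t-1}N_i)+\E H_\omega(V_tN_{i+1})-1/T_i.
\]
Also $H_\omega(V_mN_{i+1})\ge H_\omega(U_mN_i)$. Summing over $t$ and averaging over the good blocks gives
\[
 e_{i+1}\ge\frac{q_i}{q_{i+1}}e_i-1-\frac{p_i}{q_{i+1}T_i}.
\]
As $q_{i+1}\le2T_i^{-2}$, this proves \eqref{eq:recursion}.

Since $1\in S\not\subseteq N_1$, a uniform element of $S$ has entropy at least $1/|S|$ modulo $N_1$. A $1$-block is nonempty with probability at least $1/2$, so $q_1e_1\ge1/(2|S|T_1)$. For large $T_1$, it follows from \eqref{eq:recursion} that
\[
 q_ie_i\ge c:=\frac1{4|S|T_1}\qquad(i\ge1).
\]

Finally fix $i$, and let $f(t)$ be the expectation of $H_\omega$ of a product of $t$ steps conditioned to have level less than $i$. The function $f$ is nondecreasing and subadditive. If $n=\lceil1/q_i\rceil$ and $\ell$ is the length of an $i$-block then
\[
 e_i\le\E f(\ell)\le(1+\E\ell/n)f(n)\le2f(n).
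\]
The first $n$ steps of the walk all have level less than $i$ with probability at least $1/4$. Since conditioning does not increase entropy,
\[
 \E H(\mu^{*n})\ge f(n)/4\ge c/(8q_i)\ge cn/16.
\]
Let $i\to\infty$. As $H(\mu^{*n})/n\le H(\mu)$, bounded convergence gives $\E h(\mu)\ge c/16$. Some outcome therefore has $h(\mu)>0$.
\end{proof}

\section{Prime groups}

Throughout this section, up to the proof of Theorem~\ref{thm:main}, $G$ is a prime group satisfying \eqref{eq:upper} and condition (1) of that theorem. After adjusting $\beta$ and $\theta$ slightly we may assume that
\[
 n^\beta\le\log\gamma(n)\le n^\theta
\]
for all large $n$. Put $a=\lceil3/(1-\theta)\rceil$. The upper bound has two consequences.

\begin{lemma}\label{lem:upper}
Let $r$ be a sufficiently large integer.
\begin{enumerate}
\item There is an integer $t\le r^a$ such that $\gamma(t+r)\le(1+1/r)\gamma(t)$.
\item Every $Y\subseteq B(r)$ contains a sequence of length at most $r^a$ such that each element of $Y$ has the form $u^{-1}v$ for two of its subproducts $u,v$.
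\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails for $t=0,r,2r,\dots,r^a-r$ then $\log\gamma(r^a)\ge r^{a-1}\log(1+1/r)\ge r^{a-2}$, whereas $r^{a\theta}\le r^{a-3}$. A dissociated sequence of length $m\ge1$ in $B(r)$ satisfies $m\le\log\gamma(mr)\le(mr)^\theta$, so $m\le r^a$. For (2), take a dissociated sequence in $Y$ of maximal length. Appending any $y\in Y$ creates a coincidence $uy=v$.
\end{proof}

The following proposition contains the main argument of the paper.

\begin{proposition}\label{prop:prime}
There is an integer $A=A(\beta,\theta)$ such that for every sufficiently large integer $R$ there is a symmetric probability measure $\nu$ on $B(R^A)$ with the following property. If $U,X,V$ are independent, $X$ has law $\nu$, $U$ takes values in $B(R)$, and $V$ takes at most $2^R$ values, then
\[
 H(UXV\mid X)\ge H(U)+H(V)-1/R.
\]
\end{proposition}

\begin{proof}
First we choose the parameters. Put
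\[
 n=R^5,\qquad k=(2R)^a,\qquad h=nkR^3,\qquad r=2h,
\]
and let $t\le r^a$ be given by Lemma~\ref{lem:upper}(1). Then put
\[
 \ell=2n(2R+2t)+2r,\qquad s=\max\{(h+1)\ell,\lceil(h+1)^{1/\beta}\rceil\},
\]
and choose $t'\le(3s)^a$ with $\gamma(t'+3s)\le2\gamma(t')$. All these numbers are bounded by a fixed power of $R$. Let $X_1,Y,X_2$ be independent and uniform on $B(t),B(t'),B(t)$ respectively, and let $\nu$ be the law of $X_1YX_2$. It is symmetric, and supported on $B(R^A)$ for a suitable $A$.

We may fix $X_2$ and absorb it into $V$. Apply Lemma~\ref{lem:collision} with $\xi=(X_1,Y)$ and $N=1$, noting that $\gamma(2R)\le2^R$. Write $g=\tilde U^{-1}U\in B(2R)$ and $z=g^{X_1}$, so that
\begin{equation}\label{eq:z}
 z^Y=\tilde VV^{-1},\qquad z=(Y\tilde V)(YV)^{-1}.
\end{equation}
It suffices to prove that $\Prob(g\ne1)\le5R^{-4}$.

\emph{Step 1: elements with many conjugates.} Let
\[
 K=\{y\in B(2R):|y^{B(2s)}|\le2^{R^2}\}.
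\]
This set is symmetric and contains $1$. Fix $y\in B(2R)\setminus K$, $x\in B(t)$ and $w\in G$, and let $F=\{f\in B(t'):y^{xf}=w\}$. Since $xB(3s)\supseteq B(2s)$, there are more than $2^{R^2}$ elements $u\in B(3s)$ for which the conjugates $y^{xu}$ are distinct. Every element of $u^{-1}F$ conjugates $y^{xu}$ to $w$, so the sets $u^{-1}F$ are disjoint. They lie in $B(t'+3s)$, and hence $\Prob(Y\in F)\le2^{1-R^2}$. There are at most $2^R$ choices for $y$, and $\tilde VV^{-1}$ lies in a fixed set of size at most $2^{2R}$. By \eqref{eq:z} and a union bound,
\begin{equation}\label{eq:step1}
 \Prob(g\notin K)\le2^{3R+1-R^2}.
\end{equation}

\emph{Step 2: a commuting set.} For a family $\Sigma=(\Sigma(x))_{x\in G}$ of finite symmetric sets containing $1$, define $\psi_\Sigma$ by \eqref{eq:psi}, with the $x_i$ uniform on $B(t)$. Given $Y$, the variables $YV$ and $Y\tilde V$ have the same law and each is independent of $X_1$. Lemma~\ref{lem:balls} and \eqref{eq:z} therefore give
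\begin{equation}\label{eq:typical}
 \Prob\bigl(z\in\Sigma(X_1)\text{ and }\psi_\Sigma(z)<1/2\bigr)\le2R/n=2R^{-4}.
\end{equation}
For $w\in B(r)$ the laws of $x_i$ and $x_iw$ are at total variation distance at most $1/r$, and $n/r\le1/20$. So if two families satisfy $\Sigma(x)^w\subseteq\Sigma^*(xw)$ for all $x$, then
\begin{equation}\label{eq:lipschitz}
 \psi_{\Sigma^*}(y^w)\ge\psi_\Sigma(y)-1/20\qquad(y\in G).
\end{equation}
Let $\psi$ be the function $\psi_\Sigma$ for the family $\Sigma(x)=K^x$. For this family \eqref{eq:lipschitz} holds with $\Sigma^*=\Sigma$.

We claim that any two elements $y_1,y_2$ with $\psi(y_1),\psi(y_2)\ge1/4$ commute. Let
\[
 L_i=\gen{\{y_1,y_2\}^{B(i)}},\qquad L=L_r.
\]
Each of the displayed generators of $L$ lies in $B(\ell)$ and has $\psi\ge1/5$. By Lemma~\ref{lem:upper}(2), at most $\ell^a$ of them suffice to generate $L$. Choose $x_1,\dots,x_{nR}$ independently and uniformly in $B(t)$, and regard them as $R$ independent batches of $n$. Each chosen generator lies outside $\gen{K^{x_1},\dots,K^{x_{nR}}}$ with probability at most $(4/5)^R$. Since $\ell^a(4/5)^R<1$, for some outcome this subgroup contains $L$.

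By Lemma~\ref{lem:upper}(2) again, $\gen K$ is generated by at most $k$ elements of $K$. Thus $L$ lies in a subgroup generated by at most $nkR$ elements of $K^{B(t)}$. Each of these has at most $2^{R^2}$ conjugates under $B(s)$, and so
\begin{equation}\label{eq:cosets}
 B(s)\text{ meets at most }2^h\text{ right cosets of }C_G(L).
\end{equation}
As $\gamma(s)\ge2^{h+1}$, it follows that $C_G(L)\ne1$.

Let $Z$ be the centre of $L$. If $L_iZ<L_{i+1}Z$ for all $0\le i\le h$, then $L\cap B(\ell)$ contains a sequence of length $h+1$ that is independent in $L/Z$. Its $2^{h+1}$ subproducts lie in $B(s)$ and in distinct cosets of $C_G(L)$, contrary to \eqref{eq:cosets}. Hence $L_{i+1}\le L_iZ$ for some $i\le h$, and the derived subgroups satisfy $L_{i+1}'=L_i'$. Conjugation by an element of $S$ maps $L_i$ into $L_{i+1}$, so $L_i'\nsgp G$. This normal subgroup is centralized by $C_G(L)\ne1$. Since $G$ is prime, $L_i'=1$, which proves the claim.

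\emph{Step 3: the abelian case.} For $\tau\in\{1/2,1/4\}$ define
\[
 \Sigma_\tau(x)=\{y\in B(2R)^x:\psi(y)\ge\tau\},\qquad\varphi_\tau=\psi_{\Sigma_\tau}.
\]
These sets are symmetric and contain $1$, and by Step 2 they all lie in one abelian subgroup. By \eqref{eq:lipschitz} for $\psi$, we have $\Sigma_{1/2}(x)^w\subseteq\Sigma_{1/4}(xw)$ for $w\in B(r)$.

We claim that $\varphi_{1/2}(y)\ge1/2$ only if $y=1$. Suppose that $y\ne1$ and $\varphi_{1/2}(y)\ge1/2$. By \eqref{eq:lipschitz}, $\varphi_{1/4}\ge1/3$ on $y^{B(r)}$. In particular $\gen{y^{B(r)}}$ is abelian. A prime group has no nontrivial abelian normal subgroup, so by Lemma~\ref{lem:milnor} the set $y^{B(r)}$ contains an independent sequence of length $r$. By averaging, there are $x_1,\dots,x_n$ such that a subsequence of length $m\ge r/3$ lies in
\[
 (\Sigma_{1/4}(x_1)\cup\dots\cup\Sigma_{1/4}(x_n))^{2n}.
\]
Each $\Sigma_{1/4}(x_i)$ is a commuting set conjugate to a subset of $B(2R)$. By Lemma~\ref{lem:upper}(2), its elements are products of at most $k$ fixed members of it, with exponents $0,\pm1$. The $2^m$ distinct subproducts of our subsequence are therefore products of at most $nk$ fixed commuting elements, with exponents of absolute value at most $2nr$. Thus
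\[
 \tfrac23nkR^3=r/3\le m\le nk\log(4nr+1)=O(nk\log R),
\]
which is false for large $R$. This proves the claim.

To finish, suppose $g\ne1$ and $g\in K$. Then $z\in K^{X_1}$. Either $\psi(z)<1/2$, or else $z\in\Sigma_{1/2}(X_1)$, in which case $\varphi_{1/2}(z)<1/2$ by Step 3. By \eqref{eq:step1} and two applications of \eqref{eq:typical},
\[
 \Prob(g\ne1)\le2^{3R+1-R^2}+4R^{-4}\le5R^{-4}.\qedhere
\]
\end{proof}

We can now deduce the main theorem and its corollary.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have already noted that (3) implies (2), and (2) implies (1) by \eqref{eq:EZ}. Assume (1), and let $A$ be as in Proposition~\ref{prop:prime}. Put $\kappa=2A$, take $T_1$ large, and define $T_{i+1}=T_i^\kappa$, $r_0=1$ and
\[
 R_i=T_{i+1}^3r_{i-1},\qquad r_i=R_i^A\qquad(i\ge1).
\]
By induction $r_i\le T_i^C$ with $C=12A^2$, because $A(3\kappa+C/\kappa)=C$. Let $\nu_i$ be the measure of Proposition~\ref{prop:prime} for $R=R_i$. Since $|S|^{T_{i+1}^2}\le2^{R_i}$ and $R_i\ge T_i$, Proposition~\ref{prop:criterion} applies with all $N_i$ trivial.
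\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
By Gromov's theorem~\cite{Gro}, the groups of superpolynomial growth are those that are not virtually nilpotent. One direction is therefore \eqref{eq:EZ}. For the other, let $G$ satisfy \eqref{eq:upper} and not be virtually nilpotent. Finitely generated virtually nilpotent groups are finitely presented, so by Zorn's lemma $G$ has a quotient $Q$ that is not virtually nilpotent, while all proper quotients of $Q$ are.

Suppose $M\nsgp Q$ and $C_Q(M)$ are both nontrivial. Then $M\cap C_Q(M)$ is an abelian normal subgroup with virtually nilpotent quotient. So $Q$ is virtually soluble of subexponential growth, and is virtually nilpotent by Milnor--Wolf~\cite{Mil,Wol}, a contradiction. Hence $Q$ is prime. It satisfies \eqref{eq:upper}, and Conjecture~\ref{conj:gap} for $Q$ is condition (1) of Theorem~\ref{thm:main}. Thus $Q$ has property $(P)$, and so does $G$ by Lemma~\ref{lem:lift}.
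\end{proof}

\section{Residually soluble groups}

Wilson~\cite{Wil} and Eberhard--Maini~\cite{EM} showed that a residually soluble group that is not virtually nilpotent has $\gamma(n)\ge\exp(n^\beta)$ for infinitely many $n$, for some absolute $\beta>0$. We need such a bound for all large $n$, but the value of $\beta$ does not matter. The first half of the next proof follows their descent of the derived series (see also \cite[Section~3]{EMST}). The second half deals with the nilpotent subgroup at the bottom.

\begin{lemma}\label{lem:derived}
There is an absolute constant $C$ with the following property. If $m\ge2$ and $\Gamma=\gen S$ is a finite soluble group of derived length at least $C\log m$, then $B(m^C)$ contains an independent sequence of length $m$.
\end{lemma}
\begin{proof}
By Newman~\cite{New}, there is an integer $j=O(\log m)$ bounding the derived length of every soluble linear group of degree at most $m$. Put $l=\lceil\log m\rceil$, $J=j+l+2$ and $\Lambda=6^{2J}m=m^{O(1)}$. Independent sequences lift from quotients, so we may assume that $\Gamma$ has derived length exactly $J$. Suppose that $B(\Lambda)$ contains no independent sequence of length $m$.

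Say that a normal subgroup has \emph{width} at most $u$ if it is generated by its elements in $B(u)$. If $M_1,M_2\nsgp\Gamma$ have widths at most $u_1,u_2$, then $[M_1,M_2]$ is the normal closure of the commutators of their generators. By Lemma~\ref{lem:milnor} it has width at most $2u_1+2u_2+2m$, provided this number is at most $\Lambda$. It follows inductively that $\Gamma^{(i)}$ has width at most $6^im$ for $i\le J$, and that every subgroup
\begin{equation}\label{eq:iterated}
 [\Gamma^{(i_0)},\Gamma^{(i_1)},\dots,\Gamma^{(i_e)}]\qquad(e\le J,\ i_0,\dots,i_e\le J)
\end{equation}
has width at most $6^{J+e}m\le\Lambda$.

In particular each $\Gamma^{(i)}$ is generated by fewer than $m$ elements, so every chief factor of $\Gamma$ has dimension less than $m$ over its prime field. Thus $P=\Gamma^{(j)}$ centralizes every chief factor, and is nilpotent. Also $P^{(l+1)}\ne1$.

We claim that if $M\nsgp\Gamma$, $M\le P$ and $[M,P^{(i)}]\ne1$, then there is a chain
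\[
 M=M_1>M_2>\dots>M_{2^i}>[M,P^{(i)}]
\]
in which each $M_t$ is obtained from $M$ by at most $i$ commutations with terms of the derived series of $P$. For $i=0$ this says that $M>[M,P]$, which holds by nilpotency. For $i>0$ put $M^*=[M,P^{(i-1)}]$. The three subgroups lemma gives $[M,P^{(i)}]\le[M^*,P^{(i-1)}]$. We may therefore apply the case $i-1$ to both $M$ and $M^*$, and concatenate the two chains.

Apply the claim with $M=P$ and $i=l$. We obtain a strictly decreasing chain of $2^l\ge m$ nontrivial subgroups of the form \eqref{eq:iterated}. Starting with the smallest, choose in each a nontrivial element of $B(\Lambda)$ lying in none of the smaller ones. This sequence is independent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soluble}]
Suppose $G$ is not virtually nilpotent, and let $F\nsgp G$ be residually soluble of finite index. By Milnor--Wolf each $G/F^{(j)}$ is virtually nilpotent. So $F$ is not soluble, and being residually soluble it has a strictly decreasing derived series.

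Consider the subgroups $N\nsgp G$ such that $F^{(j)}\not\le F^{(j+1)}N$ for all $j$. The trivial subgroup is one. The union of a chain of such subgroups is another, because each $G/F^{(j+1)}$ satisfies the ascending chain condition. Choose a maximal such $N$. By Lemma~\ref{lem:lift} we may replace $G$ and $F$ by their images modulo $N$. Now the derived series of $F$ is strictly decreasing, but its image in every proper quotient of $G$ is eventually constant.

If $M_1,M_2$ are nontrivial commuting normal subgroups of $G$, then for large $j$ we have $F^{(j)}\le F^{(j+2)}M_i$ for $i=1,2$. This gives
\[
 F^{(j+1)}\le[F^{(j+2)}M_1,F^{(j+2)}M_2]\le F^{(j+2)},
\]
a contradiction. Hence $G$ is prime.

The groups $F/F^{(j)}$ are residually finite, so $F$ has finite soluble quotients of unbounded derived length. By Lemma~\ref{lem:derived}, for every $m\ge2$ the ball of radius $m^{C+1}$ in $F$ has at least $2^m$ elements. Thus $\gamma(n)\succeq\exp(n^{1/(C+1)})$, and Theorem~\ref{thm:main} applies.
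\end{proof}

\section{Groups acting on rooted trees}\label{sec:trees}

Let $G$ be as in Theorem~\ref{thm:trees}. Choose $c_0>0$ with $\log|G_k|\ge c_0d^k$ for all large $k$, and put $c_1=\log d!$. The automorphism group of the tree of height $k$ has order at most $2^{c_1d^k}$. Put
\[
 b=\lceil2c_1/c_0\rceil,\qquad\kappa=2b+1.
\]
By transitivity, the orbits of a normal subgroup of $G$ on any one level all have the same size. Let $\mathcal N_k$ be the set of normal subgroups of $G$ that contain $\St(k)$ and whose orbits on level $k$ have size at most $b$. It is finite and nonempty. The next lemma says that elements with few conjugates can move a vertex only within a block of bounded size.

\begin{lemma}\label{lem:blocks}
Let $k$ be sufficiently large and let $M\in\mathcal N_{\kappa k}$. Let $K$ be the set of $g\in G$ whose image in $G/M$ has at most $2^{d^k}$ conjugates. Then $N=\gen K\St(k)$ contains $M$ and belongs to $\mathcal N_k$.
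\end{lemma}
\begin{proof}
Clearly $M\le N\nsgp G$. The size of the orbits of $M$ is nondecreasing in the level, and is at most $b$ up to level $\kappa k$. So among the levels $k,3k,\dots,\kappa k$ there are two consecutive ones, $j$ and $j'=j+2k$, where the size is the same. Each orbit of $M$ on level $j'$ then projects bijectively to an orbit on level $j$. Hence $M\cap\St(j)\le\St(j')$, and the image of $M$ in $G_{j'}$ has order at most $2^{c_1d^j}$. Consequently each element of $K$ has at most $2^{(c_1+1)d^j}$ conjugates in $G_{j'}$.

Let $o$ be the size of the orbits of $N$ on level $k$. Choose $K_0\subseteq K$ of size at most $d^k$ such that $\gen{K_0}$ has these same orbits. Let $P=\St(k)/\St(j')$, and let $C$ be the centralizer in $P$ of the image of $K_0$. Then
\[
 \log|P:C|\le(c_1+1)d^{j+k}.
\]
If an element of $C$ acts trivially below a vertex $v$ of level $k$, then it acts trivially below every vertex in the $\gen{K_0}$-orbit of $v$. It is therefore determined by its action below one vertex from each orbit, so $\log|C|\le(d^k/o)c_1d^{j'-k}$. Altogether,
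\[
 c_0d^{j'}\le\log|G_{j'}|\le c_1d^k+(c_1+1)d^{j+k}+c_1d^{j'}/o.
\]
For large $k$ the first two terms on the right sum to at most $c_0d^{j'}/2$. Thus $o\le2c_1/c_0\le b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $T_1$ be a large power of $d$, let $T_{i+1}=T_i^\kappa$, and define $k_i$ by $d^{k_i}=T_{i+1}^4$. Then $k_{i+1}=\kappa k_i$, so Lemma~\ref{lem:blocks} defines maps $\mathcal N_{k_{i+1}}\to\mathcal N_{k_i}$. An inverse limit of nonempty finite sets is nonempty. We thus obtain $N_1\ge N_2\ge\cdots$, with $N_i\in\mathcal N_{k_i}$, such that every $g\notin N_i$ has more than $2^{d^{k_i}}$ conjugates in $G/N_{i+1}$. Since $d^{k_1}>b$, we have $N_1\ne G$.

By \cite[Corollary~1.5]{EMST}, every connected Cayley graph of a transitive permutation group of degree $n$ has diameter $O(n^c)$, where $c$ depends only on the set of nonabelian composition factors of the group. The group $G_k$ is transitive of degree $d^k$, and its composition factors are sections of $\Sym(d)$. So the diameter $r_i$ of $G_{k_{i+1}}$ with respect to $S$ satisfies $r_i\le T_i^C$ for some constant $C$. Let $\nu_i$ be the symmetrization of the uniform measure on a transversal for $\St(k_{i+1})$ in $B(r_i)$. Its image in $\Gamma=G/N_{i+1}$ is uniform.

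It remains to check \eqref{eq:switch}. The variables $U,V$ there take at most $2^R$ values each, where $R=T_{i+1}^3$. Apply Lemma~\ref{lem:collision} in $\Gamma$, with $N=N_i/N_{i+1}$. For fixed $g\in\Gamma\setminus N$ and $w\in\Gamma$ we have $\Prob(g^X=w)\le2^{-d^{k_i}}$. By \eqref{eq:collision} and a union bound,
\[
 p\le2^{4R-d^{k_i}}=2^{4T_{i+1}^3-T_{i+1}^4}.
\]
Hence $2\sqrt p+pR\le1/T_i$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Examples}

Bartholdi, Nekrashevych and Zheng~\cite{BNZ} proved \eqref{eq:upper} for a finitely generated simple group containing the first Grigorchuk group. The subgroup supplies the lower bound on growth, so Theorem~\ref{thm:main} gives a symmetric walk with a finite power moment and nontrivial boundary whose support generates the whole simple group.

Theorem~\ref{thm:soluble} applies to the spinal $p$-groups for which Bartholdi and \v{S}uni\'c~\cite{BS} proved \eqref{eq:upper}. These include the Grigorchuk groups $G_\omega$ in which all three letters recur in $\omega$ with bounded gaps. The hypotheses pass to finitely generated subgroups, so the theorem applies to those as well.

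A level-transitive group $G\le\Aut(\mathcal T_d)$ that is weakly regular branch has a subgroup $K\ne1$ containing the product of $d$ copies of $K$, one acting below each vertex of the first level. If $K$ acts nontrivially on level $k_0$ then $\log|G_k|\ge d^{k-k_0}$ for $k\ge k_0$. So Theorem~\ref{thm:trees} covers the Gupta--Sidki, Fabrykowski--Gupta and Basilica groups. Since its hypotheses concern only the closure, it also covers every finitely generated dense subgroup of their closures, or of an iterated wreath product of a fixed transitive group of degree $d$.

Some hypothesis like primeness is to be expected in Theorem~\ref{thm:main}. The centre acts trivially on the Poisson boundary of a nondegenerate measure, so property $(P)$ for $G$ forces a stretched exponential lower bound for the growth of $G/Z(G)$, and not only for that of $G$. By contrast, we know of no reason why \eqref{eq:upper} should be necessary. Our proof needs it mainly for Lemma~\ref{lem:upper}, which gives almost invariant balls and polynomially many generators for $\gen K$.

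\begin{question}
Does every finitely generated prime group with $\gamma(n)\succeq\exp(n^\beta)$ for some $\beta>0$ have property $(P)$?
\end{question}

\end{document}
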